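\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\maxcut}{\textsc{Max-Cut}}
\newcommand{\maxdicut}{\textsc{Max-DiCut}}
\newcommand{\maxdicutcut}{\textsc{Max-DiCut-vs.-Cut}}
\DeclareMathOperator{\cut}{Cut}
\DeclareMathOperator{\dicut}{DiCut}
\DeclareMathOperator{\tin}{in}
\DeclareMathOperator{\tout}{out}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\begin{document}

\title{An elementary algorithm for Maximum DiCut vs.~Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y showed that if a directed graph has a directed cut of value $\rho$, then an undirected cut of value at least $\rho$ can be found in polynomial time. Their first proof rounds a semidefinite program~[arXiv'24]. Their second solves a linear program, makes the solution half-integral, and rounds that~[APPROX'25].

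We give a proof of about one page that relies on no outside result. The algorithm moves tokens between the ends of edges while a sum of squares decreases, reads off a partial cut, and completes it greedily. The analysis consists of counting the tokens.
\end{abstract}

\section{Introduction}

In \maxcut{} one splits the vertices of an \emph{undirected} graph into two sides so that as many edges as possible join the two sides. The problem is NP-hard~\cite{Karp72}. Placing the vertices greedily cuts at least half of the edges~\cite{SG76}, and the semidefinite programming (SDP) algorithm of Goemans and Williamson achieves a ratio of about $0.878$~\cite{GW95}. The Unique Games Conjecture (UGC) rules out any better ratio~\cite{KKMO07,MOO10}.

In \maxdicut{} the graph is \emph{directed}, and an edge counts only if it runs from the first side to the second. Under UGC, the best achievable ratio lies between $0.87446$ and $0.87461$, as shown by Brakensiek, Huang, Potechin, and Zwick~\cite{BHPZ23}. Nakajima and \v{Z}ivn\'y~\cite{NZ24} discovered that nothing need be lost if the algorithm is credited for edges in both directions and is compared with the best directed cut. They called this problem \maxdicutcut{}.

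\paragraph*{Contributions}

We give a new proof of their main theorem~\cite[Theorem~2]{NZ24}. Below, $\cut(c)$ is the undirected value of a cut $c$, and $\dicut(G)$ is the largest directed value of a cut of $G$; see Section~\ref{sec:prelims}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Given a directed graph $G$, a cut $c$ with $\cut(c) \geq \dicut(G)$ can be computed deterministically in polynomial time.
\end{restatable}

This contains the randomised version~\cite[Theorem~1]{NZ24}, which asks only for expected value $\dicut(G) - \varepsilon$.

The simplest earlier proof that we know of is the second proof of Nakajima and \v{Z}ivn\'y~\cite{NZ25}. It invokes a polynomial-time algorithm for linear programming (LP), shows how to turn an optimal solution into a half-integral one, and then analyses and derandomises a random rounding. We keep its final greedy step and replace everything before it by a local search with a single rule. No LP solver, half-integrality argument, flow or matching theorem, or probability is needed.

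The idea is as follows. Each edge owns the same number of tokens, and each token lies at one end of its edge. A vertex thus holds two piles, one from the edges leaving it and one from the edges entering it. A directed cut cannot contain both kinds of edge at one vertex. So, wherever the tokens lie, summing the larger pile over all vertices gives an upper bound on every directed cut. We move tokens to even out the piles. If one pile at a vertex remains clearly larger, it tells us on which side to put that vertex, and all its tokens turn out to belong to edges that we cut. At the other vertices the piles are nearly equal, so the upper bound counts only about half of their tokens, and the greedy algorithm cuts half of their edges. The line between ``clearly larger'' and ``nearly equal'' is drawn at a difference that occurs at no vertex.

The gain is in simplicity rather than speed: our bound is $O(n^4m^3)$ steps for $n$ vertices and $m$ edges. Theorem~\ref{thm:main} concerns unweighted graphs, as in~\cite{NZ24}. Our proof also allows parallel edges, but it does not treat weights written in binary, which an LP can handle.

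\paragraph*{Related work}

The LP in~\cite{NZ25} is, for graphs, Trevisan's relaxation of \maxdicut{}~\cite{Tre98}. Halperin and Zwick~\cite{HZ01} used its half-integrality, and solved it by bipartite matching, to obtain a combinatorial $1/2$-approximation. Qi~\cite{Qi22} applied it to directed cuts with an added linear term. The partition in Lemma~\ref{lem:balance} below plays the role of a half-integral solution, and the way we complete it to a cut is that of~\cite{NZ25}. Our tokens can be viewed as a scaled solution of the dual LP, although the proof does not use this.

The devices in our proof are familiar from other problems. Local balancing with a quadratic potential was used for flows by Awerbuch and Leighton~\cite{AL93}. Closest to our method is the densest subgraph algorithm of Sawlani and Wang~\cite{SW20}, which duplicates the edges, reassigns copies between endpoints until the loads are locally stable, and applies a threshold to the loads; see~\cite{CHR24} for the link with sums of squares. Cutting at an unoccupied level is the idea behind the gap heuristic for push--relabel algorithms~\cite{CG97}. What we add is to balance the two piles at each vertex against each other, and the count showing that this solves \maxdicutcut{} exactly.

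\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation}
Let $G = (V,E)$ be a directed graph with $n$ vertices and $m$ edges. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. For $X, Y \subseteq V$, let $E(X,Y)$ be the set of edges with tail in $X$ and head in $Y$, and let $E_X$ be the set of edges with at least one end in $X$.

\paragraph*{Problem definitions}
A \emph{cut} is an ordered partition $c = (S,T)$ of $V$, whose sides may be empty. Its undirected and directed values are
\[
\cut(c) = \frac{|E(S,T)| + |E(T,S)|}{m}, \qquad \dicut(c) = \frac{|E(S,T)|}{m},
\]
and $\dicut(G)$ is the maximum of $\dicut(c)$ over all cuts. The denominators agree, so we only need to compare numbers of edges. A loop contributes to neither numerator, so we delete all loops and assume from now on that $G$ has none.

\section{Results}

We derive the theorem from the following lemma, whose proof occupies Section~\ref{sec:analysis}.

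\begin{restatable}[Balancing lemma]{lemma}{balancelem}\label{lem:balance}
One can compute, deterministically and in polynomial time, a partition of $V$ into three possibly empty sets $A, B, C$ such that every cut $(S,T)$ satisfies
\[
|E(S,T)| \leq |E(A,B)| + \tfrac12 |E_C|.
\]
\end{restatable}

\mainthm*

\begin{proof}
Take $A, B, C$ from Lemma~\ref{lem:balance}. Put $A$ on one side and $B$ on the other, which cuts every edge of $E(A,B)$. Now place the vertices of $C$ one at a time, each on a side that cuts at least half of the edges between it and the vertices already placed. Every edge of $E_C$ is considered exactly once, when its later end is placed. Hence we cut at least $|E(A,B)| + \frac12|E_C|$ edges, and by the lemma no directed cut has more.
\end{proof}

\section{Analysis}\label{sec:analysis}

\balancelem*

\begin{proof}
Give each edge $n^2$ tokens. A token always lies at the tail or at the head of its edge, initially at the tail. Among the tokens lying at a vertex $v$, let $\tout(v)$ count those of edges leaving $v$, and let $\tin(v)$ count those of edges entering $v$. Put
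\[
b(v) = \tout(v) - \tin(v), \qquad \Phi = \sum_{v \in V} b(v)^2.
\]

\smallskip\noindent\textbf{Step 1: balance.}
\emph{While moving some token to the other end of its edge would decrease $\Phi$, move it.} As $\Phi$ is an integer between $0$ and $(n^2m)^2$, there are at most $n^4m^2$ moves. Each is found by one scan of the edges.

Moving a token of $(u,v)$ from $u$ to $v$ lowers both $b(u)$ and $b(v)$ by one, and so changes $\Phi$ by $2 - 2(b(u) + b(v))$. The opposite move changes $\Phi$ by $2 + 2(b(u) + b(v))$. When we stop, therefore,
\begin{equation}\label{eq:stable}
\begin{aligned}
b(u) + b(v) &\leq 1 && \text{if $(u,v)$ has a token at $u$,}\\
b(u) + b(v) &\geq -1 && \text{if $(u,v)$ has a token at $v$.}
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2: split.}
There are only $n$ vertices, so some $\theta \in \{0, 1, \ldots, n\}$ differs from $|b(v)|$ for every $v$. Output
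\[
A = \{v : b(v) > \theta\}, \qquad B = \{v : b(v) < -\theta\}, \qquad C = \{v : |b(v)| < \theta\}.
\]
Suppose that $(u,v)$ has a token at $u$, and $u \in A$. By~\eqref{eq:stable} we have $b(v) \leq 1 - b(u) \leq -\theta$. Since $b(v) \neq -\theta$, this gives $v \in B$. Symmetrically, if $(u,v)$ has a token at $v$, and $v \in B$, then $u \in A$. So the outgoing tokens at $A$ and the incoming tokens at $B$ all belong to edges of $E(A,B)$. The tokens at $C$ belong to edges of $E_C$ by definition. Thus
\begin{equation}\label{eq:count}
\sum_{v \in A} \tout(v) + \sum_{v \in B} \tin(v) \leq n^2\,|E(A,B)|,
\qquad
\sum_{v \in C} \bigl(\tout(v) + \tin(v)\bigr) \leq n^2\,|E_C|.
\end{equation}

\smallskip\noindent\textbf{Step 3: count.}
Let $(S,T)$ be any cut. Each token of an edge of $E(S,T)$ lies at a tail in $S$ or at a head in $T$. Using this, then the definition of $A$ and $B$, and finally~\eqref{eq:count} with $\sum_{v \in C} |b(v)| < n^2$, we obtain
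\begin{align*}
n^2\,|E(S,T)|
&\leq \sum_{v \in S} \tout(v) + \sum_{v \in T} \tin(v)
\;\leq\; \sum_{v \in V} \max\{\tout(v), \tin(v)\} \\
&= \sum_{v \in A} \tout(v) + \sum_{v \in B} \tin(v) + \sum_{v \in C} \frac{\tout(v) + \tin(v) + |b(v)|}{2} \\
&< n^2 \Bigl( |E(A,B)| + \tfrac12 |E_C| + \tfrac12 \Bigr).
\end{align*}
Hence $2|E(S,T)| < 2|E(A,B)| + |E_C| + 1$. Both sides are integers, and the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph*{Longer clauses}
The main result of~\cite{NZ25} is more general, and the same argument proves it too. A clause is a multiset of literals. It is \emph{strongly} satisfied if none of its literals is false, and \emph{weakly} satisfied if an even number are false. Given clauses on $n$ variables, of which $k$ can be strongly satisfied at once, the task is to weakly satisfy at least $k$.

As in~\cite{NZ25}, drop the clauses that contain complementary literals, and cancel repeated literals in pairs. This neither lowers the strong optimum nor raises the weak value of any assignment. Empty clauses are satisfied in both senses, so set them aside and reduce $k$ accordingly. Give every other clause $n^2$ tokens, each lying on one of its literals. Let $t(\ell)$ be the number of tokens on the literal $\ell$, and let $b(\ell) = t(\ell) - t(\neg\ell)$. Move tokens within their clauses while the sum of $b(x)^2$ over the variables $x$ decreases. A move from $\ell$ to $\ell'$ changes this sum by $2 - 2b(\ell) + 2b(\ell')$. So, at the end, a clause with a token on $\ell$ has $b(\ell') \geq b(\ell) - 1$ for all its literals $\ell'$.

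Choose $\theta$ as in Step~2, and make $\ell$ true whenever $b(\ell) > \theta$. A clause with a token on a true literal then has only true literals. If $p$ clauses have only true literals and $q$ clauses contain an unset variable, the count of Step~3 reads
\[
n^2 k \leq \sum_x \max\{t(x), t(\neg x)\} < n^2 \bigl(p + \tfrac12 q + \tfrac12\bigr),
\]
so $k \leq p + q/2$. Finally, set the remaining variables one at a time, each so as to weakly satisfy at least half of the clauses in which it is the last unset variable. This weakly satisfies at least $p + q/2$ clauses.

\end{document}
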